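\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\newcommand{\T}{\mathbb S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

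\title[The sharp noise threshold for random Young towers]{The sharp noise threshold for random Young towers and quenched decay of correlations in multimodal circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random circle maps $f_\omega(x)=\alpha\xi(x+\omega_0)+a \pmod 1$, where $\xi$ has non-degenerate critical points and the noise is uniform on $[-\eps,\eps]$. Castro and Tenaglia obtained a random Young tower and quenched exponential decay of correlations for large $\alpha$ and $\eps>\alpha^{c-1}$, $c>0$. We show that the noise amplitude above which these conclusions hold for every $a$ is $(1+o(1))/(\kappa\alpha)$, where $\kappa$ is the least value of $|\xi''|$ at a critical point. We also prove, with no assumption on the size of the expansion or of the noise, that quenched exponential decay of correlations holds if and only if the one-point Markov chain is mixing and its Lyapunov exponent is positive.
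\end{abstract}

\maketitle

\section{Introduction}

A chaotic system forgets its initial condition, and the decay of correlations measures how quickly it does so. For a random dynamical system $f^n_\omega$, driven by a shift $\theta$ and carrying equivariant measures $\mu_\omega$, one can ask for this loss of memory along almost every realisation of the noise. The quantity to be estimated is then
\[
\int\varphi\circ f^n_\omega\;\psi\dd x-\int\varphi\dd\mu_{\theta^n\omega}\int\psi\dd x ,
\]
and one speaks of \emph{quenched} decay of correlations. This is much stronger than mixing of the Markov chain obtained by averaging over the noise, which can hold even when all orbits synchronise.

Two methods are in common use. The first studies compositions of transfer operators. It works well when the minimal derivative of the maps expands on average \cite{Buzzi,SS}, a condition that critical points rule out. The second is the random version \cite{BBM,Su} of Young's towers \cite{Young}. It tolerates critical points, but requires control of return times.

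A natural test case is the family $\alpha\xi+a \pmod 1$ with additive noise of amplitude $\eps$. For large $\alpha$ these maps expand strongly away from their critical points, yet they may have sinks. For the closely related family $x+\alpha\xi(x)+a$, Lian and Stenlund \cite{LS} proved that the Lyapunov exponent is positive for every $a$ when $\eps\ge\alpha^{c-1}$ with $c>0$, and that sinks can survive when $\eps$ is a small multiple of $1/\alpha$. For larger multiples of $1/\alpha$ they obtained positivity only after discarding some values of $a$. Blumenthal and Yang \cite{BY} treated much smaller noise under conditions on the first iterates of the critical points. In the range $\eps>\alpha^{c-1}$, Castro and Tenaglia \cite{CT} constructed a random Young tower with exponential tails and deduced quenched exponential decay of correlations. More recently, Lamb, Tenaglia and Turaev \cite{LTT} built towers with annealed exponential tails, in any dimension, from a positive exponent and diffusive noise. Those towers are not known to be aperiodic, so their mixing is expected but left open in \cite{LTT}.

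Two questions remain: how much noise is needed, and whether a positive exponent is enough for quenched mixing. In this paper we answer both for circle maps with additive noise. Theorem \ref{A} locates the threshold at $\eps\sim1/(\kappa\alpha)$, with the optimal constant. Theorems \ref{B} and \ref{C} give necessary and sufficient conditions, valid for every $\eps>0$, for a tower on the whole circle and for quenched exponential decay of correlations.

When $\eps$ is of order $1/\alpha$, the noise is comparable with the contracting region, and the trivial bound $1/(2\eps)$ on the stationary density does not give a positive exponent. Our main new tool is a rearrangement argument. It compares all possible itineraries near the critical set with the single chain $Y\mapsto Y|Y|/4+\zeta$, which escapes to infinity as soon as the amplitude of $\zeta$ exceeds $1$. The result is a bound on the stationary density that is uniform in all parameters. The interval growth and the counting of preimages used alongside it refine arguments of \cite{LS}. Stationary densities are also compared with a killed dynamics in \cite{Ten}, where the effective noise is much larger than the contracting region.

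For quenched mixing we do not use the tower. We prove a Lasota--Yorke inequality in expectation on the Sobolev space $W^{s,1}$, and obtain exactness from the connectedness of the support of the noise. Sobolev spaces of small order have been used for random diffeomorphisms in \cite{BFP,DD,BO}. Here the maps are not invertible and have critical points.

Section \ref{sec:main} describes the model and states the results. Section \ref{sec:density} bounds the stationary density. Section \ref{sec:tower} constructs the tower and proves Theorem \ref{B}. Section \ref{sec:decay} proves Theorem \ref{C}, Theorem \ref{A}(i) and Corollary \ref{D}. The optimality statement, Theorem \ref{A}(ii), is proved in Appendix \ref{app}.

\section{Main results}\label{sec:main}

\subsection{The model}

Let $\T=\R/\mathbb Z$, with Lebesgue measure $m$. We write $|J|$ for the length of an arc and $B(A,r)$ for the open $r$-neighbourhood of a set or point. Fix a $\mathcal C^2$ function $\xi:\T\to\R$ such that $\xi''\ne0$ on $\CC:=\{\xi'=0\}$. The set $\CC$ is finite and has at least two points. Put
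\[
\kappa:=\min_{c\in\CC}|\xi''(c)| .
\]
For $\alpha>0$ and $a\in[0,1)$ we consider
\begin{equation}\label{family}
f=\alpha\xi+a\pmod 1 .
\end{equation}
Some results concern an arbitrary $\mathcal C^2$ map $f:\T\to\T$ such that
\begin{equation}\label{H}
\int_{\T}|f'|^{-s_0}\dd m<\infty\quad\text{for some }s_0\in(0,1).
\end{equation}
This holds for \eqref{family}, and for any smooth map whose critical points are non-flat.

Given $\eps>0$, let $\Omega=[-\eps,\eps]^{\mathbb Z}$, with the product $\PP$ of the uniform probability measures and the shift $\theta$. Let $\FF_n=\sigma(\omega_0,\dots,\omega_{n-1})$. Define
\[
f_\omega(x)=f(x+\omega_0),\qquad f^n_\omega=f_{\theta^{n-1}\omega}\circ\dots\circ f_\omega,\qquad \Theta(\omega,x)=(\theta\omega,f_\omega(x)).
\]
The transfer operators of $f$ and $f^n_\omega$ on $L^1(m)$ are denoted by $\LL$ and $\LL^n_\omega$. Thus $\LL\psi(z)=\sum_{f(y)=z}\psi(y)/|f'(y)|$.

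For an initial point $x$ we always write
\[
x_n=f^n_\omega(x),\qquad y_n=x_n+\omega_n,\qquad d_n=|(f^n_\omega)'(x)|=\prod_{i<n}|f'(y_i)| .
\]
Let $\eta$ be the density of $\omega_0$ modulo $1$. Given $\FF_n$, the point $y_n$ has density $\eta(\cdot-x_n)\le1+1/(2\eps)$. The sequence $(y_n)$ is a Markov chain with kernel $P(y,\mathrm dz)=\eta(z-f(y))\dd z$, which we call \emph{the chain}. Each stationary probability measure $\pi$ has a bounded density $h=\eta*\LL h$ and a finite Lyapunov exponent
\[
\lambda(\pi)=\int\log|f'|\dd\pi .
\]

The chain is \emph{mixing} if $P^n(y,\cdot)$ converges in total variation, uniformly in $y$, to a measure $\pi$ independent of $y$. Then $\pi$ is the only stationary measure, and we write $\lambda=\lambda(\pi)$. A non-empty closed set $S$ is \emph{trapping} if $f(S)+[-\eps,\eps]\subset S$. Every trapping set carries a stationary measure, and the support $S$ of a stationary measure satisfies $S=f(S)+[-\eps,\eps]$. The chain is \emph{irreducible} if $\T$ is the only trapping set. For \eqref{family} with large $\alpha$, irreducible chains are mixing (Lemma \ref{doeblin}).

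The next definition is the conclusion of \cite[Corollary B]{CT}.

\begin{definition}\label{def:decay}
The system has \emph{quenched exponential decay of correlations} if there are a $\Theta$-invariant measure $\mu=\mu_\omega(\mathrm dx)\PP(\mathrm d\omega)$ with $\mu_\omega\ll m$, a constant $\gamma>0$ and a function $C\in L^2(\PP)$ such that almost surely, for all $n$, all bounded measurable $\varphi$ and all Lipschitz $\psi$,
\begin{align*}
\Big|\int\varphi\circ f^n_\omega\,\psi\dd m-\int\varphi\dd\mu_{\theta^n\omega}\int\psi\dd m\Big|&\le C(\omega)e^{-\gamma n}\|\varphi\|_\infty\|\psi\|_{\rm Lip},\\
\Big|\int\varphi\circ f^n_{\theta^{-n}\omega}\,\psi\dd m-\int\varphi\dd\mu_{\omega}\int\psi\dd m\Big|&\le C(\omega)e^{-\gamma n}\|\varphi\|_\infty\|\psi\|_{\rm Lip}.
\end{align*}
\end{definition}

\subsection{Main results}

Random Young towers are defined in Section \ref{sec:deftower}. A tower is \emph{on the circle} if its base is $\T$ minus one point.

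\begin{mtheorem}\label{A}
Let $f$ be as in \eqref{family} and let $\delta\in(0,1)$. There are $\alpha_0,K>0$, depending only on $\xi$ and $\delta$, such that the following holds for $\alpha\ge\alpha_0$.
\begin{enumerate}
\item[(i)] If $\kappa\alpha\eps\ge1+\delta$, then for every $a$ the system admits a random Young tower on the circle with exponential tails, and has quenched exponential decay of correlations. The stationary measure is unique, its density is at most $K$, and $|\lambda-\log\alpha|\le K$.
\item[(ii)] If $\kappa\alpha\eps\le1-\delta$, then for some $a$ there is a stationary measure with exponent at most $\log2-1<0$, there is no random Young tower on the circle, and quenched exponential decay of correlations fails. If moreover $\kappa\alpha\eps\ge1-\delta_0$, where $\delta_0>0$ depends only on $\xi$, then for this $a$ there is no random Young tower on any arc.
\end{enumerate}
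\end{mtheorem}

Part (i) contains \cite[Theorem A and Corollary B]{CT}, and part (ii) shows that the constant $1/\kappa$ cannot be lowered. For individual values of $a$, the following two theorems decide the matter at every noise level.

\begin{mtheorem}\label{B}
Let $f$ be as in \eqref{family}. There is $\alpha_1$, depending only on $\xi$, such that for all $\alpha\ge\alpha_1$, $a\in[0,1)$ and $\eps>0$ the following are equivalent:
\begin{enumerate}
\item[(a)] the chain is irreducible and $\lambda>0$;
\item[(b)] there is a random Young tower on the circle with exponential tails;
\item[(c)] there is a random Young tower on the circle.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{C}
Let $f$ be any $\mathcal C^2$ circle map satisfying \eqref{H}, and let $\eps>0$. The system has quenched exponential decay of correlations if and only if the chain is mixing and $\lambda>0$.
\end{mtheorem}

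Combined with \cite{BY}, these criteria reach noise far below $1/\alpha$.

\begin{mcorollary}\label{D}
Let $\beta,r\in(0,1)$ and let $f$ be as in \eqref{family}, with $\alpha$ large in terms of $\xi$, $\beta$ and $r$. Suppose that, for some $N\ge1$, we have $\dist(f^j(c),\CC)\ge r$ for all $c\in\CC$ and $1\le j\le N$. If $\eps\ge\alpha^{-(2N+1)(1-\beta)}$, then the system admits a random Young tower on the circle with exponential tails, and has quenched exponential decay of correlations.
\end{mcorollary}

\begin{remark}
The rates $\gamma$ and the functions $C(\omega)$ may depend on $\alpha$, $a$ and $\eps$. After decreasing $\gamma$, one can take $C\in L^p(\PP)$ for any given $p<\infty$. We do not determine the width of the window around $\kappa\alpha\eps=1$, but Remark \ref{window} shows that $\delta$ cannot be removed from Theorem \ref{A}(i).
\end{remark}

\subsection{Random Young towers}\label{sec:deftower}

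We use conditions (P1)--(P5) of \cite[Section 2.3]{CT}, written on the base of the tower. Let $\Delta$ be an open arc and $R:\Omega\times\Delta\to\mathbb N\cup\{\infty\}$ a measurable function. For almost every $\omega$, let $\mathcal P(\omega)$ be a partition mod $0$ of $\Delta$ into open arcs, on each of which $R_\omega=R(\omega,\cdot)$ is finite and constant. Write $f^R_\omega(x)=f_\omega^{R_\omega(x)}(x)$.

The elements of $\mathcal P(\omega)$ are the \emph{$1$-cylinders}. If $I\in\mathcal P(\omega)$ and $R_\omega|_I=n$, the points of $I$ that $f^n_\omega$ sends into a given $j$-cylinder for $\theta^n\omega$ form a \emph{$(j+1)$-cylinder}. These data are a \emph{random Young tower on $\Delta$} if the following hold almost surely, with deterministic constants.
\begin{enumerate}
\item[(P1)] \textbf{Markov:} $f^R_\omega$ maps each element of $\mathcal P(\omega)$ diffeomorphically onto $\Delta$.
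\item[(P2)] \textbf{Bounded distortion:} there are $C>0$ and $\beta\in(0,1)$ such that $\log|(f^R_\omega)'|$ oscillates by at most $C\beta^j$ on each $(j+1)$-cylinder, for all $j\ge0$.
\item[(P3)] \textbf{Weak expansion:} the maximal length of a $j$-cylinder tends to $0$ as $j\to\infty$.
\item[(P4)] \textbf{Aperiodicity:} there are integers $t_1,\dots,t_N$ with greatest common divisor $1$ such that each $m(R_\omega=t_i)$ is bounded below by a positive constant.
\item[(P5)] \textbf{Stopping time:} whether $R_\omega(x)=n$ depends only on $x,\omega_0,\dots,\omega_{n-1}$, and $R$ is $\PP\otimes m$-integrable.
\end{enumerate}
The tower has \emph{exponential tails} if $m(R_\omega>n)\le C(\omega)e^{-\gamma n}$ for some $\gamma>0$ and $C\in L^2(\PP)$.

To pass from averaged to almost sure bounds we use the following observation. If $X_n\ge0$ are uniformly bounded random variables with $\E X_n=O(e^{-\gamma n})$, then for every $p\in[1,\infty)$
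\begin{equation}\label{quench}
X_n\le C(\omega)e^{-\gamma n/(2p)},\qquad\text{where}\quad C=\Big(\sum_ne^{\gamma n/2}X_n^p\Big)^{1/p}\in L^p(\PP).
\end{equation}

\section{The stationary density}\label{sec:density}

In this section $f$ is as in \eqref{family}. For an arc $J$, we write $|f(J)|$ for the oscillation of $\alpha\xi$ on $J$. Given $\kappa_1\in(0,\kappa)$, put $k=\kappa_1\alpha$. Choose $r_0>0$ so that the arcs $B(c,4r_0)$, $c\in\CC$, are disjoint and $|\xi''|\ge\kappa_1$ on them.

\subsection{Technical lemmas}

\begin{lemma}\label{growth}
Let $\alpha$ be large in terms of $\xi$ and $\kappa_1$. Every arc $J$ with $|f(J)|<1$ satisfies $|f(J)|\ge k|J|^2/8$. If $k\eps>1$, the chain is irreducible.
\end{lemma}

\begin{proof}
Let $b>0$ be the minimum of $|\xi'|$ outside $B(\CC,r_0)$, and let $\ell_0=\min\{r_0,8b/\kappa_1\}$. Suppose $|J|\le\ell_0$. If $J$ misses $B(\CC,r_0)$, then $|f(J)|\ge b\alpha|J|\ge k|J|^2/8$. Otherwise $|f''|\ge k$ on $J$. The second difference of $\alpha\xi$ at the endpoints and midpoint of $J$ then has modulus at least $k|J|^2/4$, which gives the same bound. Once $k\ell_0^2\ge8$, all longer arcs have $|f(J)|\ge1$. This proves the first claim.

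Let $S\ne\T$ be trapping, and let $J$ be a longest component of $S$. It has length $\ell\ge2\eps$. Since $f(J)+[-\eps,\eps]$ is an arc in $S$,
\[
\ell\ge|f(J)|+2\eps\ge k\ell^2/8+2\eps\ge\ell\sqrt{k\eps}.
\]
Hence $k\eps\le1$.
\end{proof}

For the rest of the section, assume $\kappa\alpha\eps\ge1+\delta$ and take $\kappa_1=\kappa/\sqrt{1+\delta}$. Then
\[
E:=k\eps\ge E_0:=\sqrt{1+\delta}>1 .
\]
Constants $C$ depend only on $\xi$ and $\delta$, and $\alpha$ is large in terms of these. Put
\[
\varrho=\Big(\frac{r_0}{2\alpha\|\xi''\|_\infty}\Big)^{1/2}<r_0,\qquad U_c=B(c,\varrho),\qquad U=\bigcup_{c\in\CC}U_c .
\]
In the next two lemmas we assume $\eps\le r_0/4$. Each arc $f(U_c)+[-\eps,\eps]$ then has length less than $r_0$, so it meets at most one of the arcs $U_{c'}$.

We first bound the mass that arrives from outside $U$.

\begin{lemma}\label{far}
Let $h$ be a stationary density and $H=\|h\|_\infty$. For every $r\in[\varrho,r_0]$,
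\[
\|\LL(1_{U^{\mathsf c}}h)\|_\infty\le C(Hr+1/r).
\]
\end{lemma}

\begin{proof}
Fix $z\in\T$. An arc of length $2\eps$ contains at most $\#\CC+1+2\eps\|f'\|_\infty\le C\alpha\eps$ preimages of $z$. Since $h(y)=(2\eps)^{-1}\int_{y-\eps}^{y+\eps}\LL h\dd m$ and $\int\LL h\dd m=1$, we get
\[
\sum_{f(y)=z}h(y)\le C\alpha .
\]
Outside $B(\CC,r)$ we have $|f'|\ge\alpha r/C$. So the preimages in that region contribute at most $C/r$ to $\LL(1_{U^{\mathsf c}}h)(z)$.

Now consider the remaining preimages on one side of a critical point, at distances $\varrho\le t_0<\dots<t_N<r$ from it. The values of $\alpha\xi$ at consecutive ones differ by $1$, so $j\le C\alpha t_j^2$. As also $1\le C\alpha\varrho^2$, we have $j+1\le C\alpha t_j^2$, and in particular $N+1\le C\alpha r^2$. These preimages contribute at most
\[
H\sum_{j=0}^N\frac1{kt_j}\le\frac{CH}{\sqrt\alpha}\sum_{j=0}^N\frac1{\sqrt{j+1}}\le CHr .
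\]
Summing over the critical points and their two sides finishes the proof.
\end{proof}

The next lemma controls the mass that stays in $U$. This is where the sharp constant enters.

\begin{lemma}\label{near}
The operator $Qu=\eta*\LL(1_Uu)$ satisfies $\sum_{n\ge0}\|Q^n1\|_\infty\le C$.
\end{lemma}

\begin{proof}
Let $g(y)=ky|y|/4$ on $\R$, and regard $\eta$ as the uniform density on $[-\eps,\eps]\subset\R$. Define functions on $\R$ by $\chi_0=1$ and $\chi_{n+1}=\eta*g_*\chi_n$, where
\[
g_*\chi(z)=\frac{\chi\big(2\sqrt{|z|/k}\big)}{\sqrt{k|z|}}
\]
is the push-forward of the density $\chi$. Both operations preserve the class of even functions that are non-increasing on $(0,\infty)$. Each $\chi_n$ belongs to this class and is continuous. We divide the proof into two steps.

\step{1}{For $c\in\CC$ and $n\ge1$, we have $\|Q^n1_{U_c}\|_\infty\le\chi_n(0)$.}

For a measurable set $A$, let $A^*=[-m(A)/2,m(A)/2]\subset\R$. Given $u\ge0$ on $\T$ and $\chi$ in the above class, write $u\prec\chi$ if $\int_Au\le\int_{A^*}\chi$ for every $A$. We show by induction that $u_n:=Q^n1_{U_c}\prec\chi_n$. The claim then follows by taking $A$ small.

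The case $n=0$ is clear. By the choice of $\varrho$, the support of $u_n$ meets at most one arc $U_{c'}$. Thus $u_{n+1}=\eta*v$ with $v=\LL(1_{U_{c'}}u_n)$. On each half of $U_{c'}$, the map $f$ is injective and $|f'(c'+t)|\ge k|t|$. A subset of such a half with measure $b$ therefore has an image of measure at least $kb^2/2$. Hence $m(U_{c'}\cap f^{-1}A)\le2\sqrt{2m(A)/k}$, and
\[
\int_Av=\int_{U_{c'}\cap f^{-1}A}u_n\le\int_{|y|\le\sqrt{2m(A)/k}}\chi_n=\int_{A^*}g_*\chi_n .
\]
So $v\prec g_*\chi_n$.

The functions $v$ and $\eta*v$ are supported in a short arc, which we identify with an interval of $\R$. Let $v^*$ be the symmetric decreasing rearrangement of $v$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} states that $\int w_1(w_2*w_3)\le\int w_1^*(w_2^**w_3^*)$ for non-negative functions on $\R$ vanishing at infinity. It gives
\[
\int_A\eta*v\le\int v^*\,(\eta*1_{A^*})\le\int(g_*\chi_n)\,(\eta*1_{A^*})=\int_{A^*}\chi_{n+1}.
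\]
The middle inequality holds because $v\prec g_*\chi_n$ and $\eta*1_{A^*}$ is a positive superposition of indicators of centred intervals. This completes the induction.

\step{2}{We have $\sum_{n\ge1}\chi_n(0)\le C$.}

Consider the chain $Y_{i+1}=Y_i|Y_i|/4+\zeta_i$ on $\R$, with $\zeta_i$ independent and uniform on $[-E,E]$. Rescaling by $k$ gives
\[
\chi_n(0)=\frac1{2E}\int_\R\PP\big(Y_{n-1}^2\le4E\mid Y_0=y\big)\dd y .
\]
If $|Y_i|\ge5E$, then $|Y_{i+1}|\ge\frac54|Y_i|-E\ge|Y_i|$, since $E>1$. As $2\sqrt E<5E$, it follows that
\[
\chi_n(0)\le5\sup_y\PP\big(|Y_i|<5E\text{ for all }i<n\mid Y_0=y\big).
\]
Let $\beta=(E_0-1)/(4E_0)$, so that $1\le(1-4\beta)E$. With conditional probability $\beta$, the variable $\zeta_i$ has the sign of $Y_i$ and modulus at least $(1-2\beta)E$. In that case the inequality $Y_i^2/4\ge|Y_i|-1$ gives $|Y_{i+1}|\ge|Y_i|+2\beta E$. After $N=\lceil5/(2\beta)\rceil$ consecutive such steps, $|Y|\ge5E$. Therefore
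\[
\chi_n(0)\le5(1-\beta^N)^{\lfloor(n-1)/N\rfloor},
\]
which proves Step 2. Since $Q^n1=\sum_cQ^n1_{U_c}$ for $n\ge1$, the lemma follows.
\end{proof}

\subsection{The uniform bound}

\begin{proposition}\label{density}
If $\kappa\alpha\eps\ge1+\delta$ and $\alpha$ is large in terms of $\xi$ and $\delta$, then the chain is irreducible, and every stationary measure $\pi=h\,m$ satisfies $\|h\|_\infty\le C$ and $|\lambda(\pi)-\log\alpha|\le C$.
\end{proposition}

\begin{proof}
Irreducibility is Lemma \ref{growth}. Let $H=\|h\|_\infty\le1+1/(2\eps)$. To bound $H$ we may assume $\eps\le r_0/4$. Put $w=\eta*\LL(1_{U^{\mathsf c}}h)$. Then $h=w+Qh$, so $h=\sum_{j<n}Q^jw+Q^nh$ for all $n$. By Lemmas \ref{far} and \ref{near}, there is $C_1=C_1(\xi,\delta)$ such that
\[
H\le C_1(Hr+1/r)\qquad\text{for all }r\in[\varrho,r_0].
\]
For large $\alpha$ we may take $r=\min\{r_0,1/(2C_1)\}$, and then $H\le2C_1/r$. Finally,
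\[
|\lambda(\pi)-\log\alpha|\le H\int\big|\log|\xi'|\big|\dd m\le C. \qedhere
\]
\end{proof}

\section{Random Young towers}\label{sec:tower}

From now on, constants may depend on $f$ and $\eps$.

\subsection{Technical lemmas}

The four lemmas of this subsection hold for any $\mathcal C^2$ map satisfying \eqref{H}.

\begin{lemma}\label{doeblin}
Suppose that the chain is irreducible and $f(q)=q$. Then the chain is mixing. Moreover, for every sufficiently small arc $V=B(q,v)$, we have $P(y,V)\ge m(V)/(2\eps)$ for $y\in V$, and $\inf_yP^N(y,V)>0$ for some $N$.
\end{lemma}

\begin{proof}
Let $(1+\|f'\|_\infty)v<\eps$. Then $P(y,\cdot)\ge(2\eps)^{-1}m|_V$ for $y\in V$. For any $y$, the closure of the union of the supports of $P^n(y,\cdot)$, $n\ge1$, is trapping, so it equals $\T$. Hence the open sets $\{P^n(\cdot,V)>0\}$ cover $\T$, and they increase with $n$. By compactness and continuity, $\inf_yP^N(y,V)>0$ for some $N$. Then $P^{N+1}(y,\cdot)$ dominates a fixed multiple of $m|_V$, and Doeblin's theorem \cite[Chapter 16]{MT} gives mixing.
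\end{proof}

The next lemma is a standard fact; see \cite{FK}.

\begin{lemma}\label{upper}
For every $x$, almost surely, $\limsup_n\frac1n\log d_n\le\sup_\pi\lambda(\pi)$, the supremum being over stationary measures.
\end{lemma}

\begin{proof}
For continuous $\phi$, the variables $\phi(y_{n+1})-P\phi(y_n)$ are bounded martingale differences. Hence, almost surely, every weak limit point of the empirical measures of $(y_n)$ is stationary. The function $\log|f'|$ is upper semicontinuous and bounded above, and the claim follows.
\end{proof}

Negative moments of the derivative are a familiar way to exploit a positive exponent; compare \cite{BCG,LTT}. For measurable $w\ge0$, define
\[
S_n[w](\omega,x)=\sum_{i=0}^{n-1}w(y_i)\prod_{j=i+1}^{n-1}|f'(y_j)|^{-1}.
\]

\begin{lemma}\label{moments}
Suppose that the chain is mixing and $\lambda>0$. There are $s\in(0,s_0/2]$, $\vartheta\in(0,1)$ and $C>0$ such that, for all $x$, $n$ and $w$,
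\[
\E\,d_n^{-s}\le C\vartheta^n\qquad\text{and}\qquad\E\,S_n[w]^s\le C\int w^s\dd m .
\]
\end{lemma}

\begin{proof}
The function $P\log|f'|$ is bounded, so mixing gives $\E\log|f'(y_i)|\to\lambda$ uniformly in $x$. Choose $N$ so that $X=\log d_N$ satisfies $\E X\ge1$ for all $x$. By \eqref{H} and successive conditioning, $\sup_x\E e^{s_0|X|}<\infty$. For $s\le s_0/2$, the inequality $e^{-sX}\le1-sX+s^2X^2e^{s|X|}$ then gives $\E e^{-sX}\le1-s+Cs^2$. This is less than $1$ for small $s$, and the Markov property yields the first bound.

For the second, use subadditivity of $t\mapsto t^s$ and condition the $i$-th term on $\FF_{i+1}$. Its expectation is at most $C\vartheta^{n-i-1}\|\eta\|_\infty\int w^s\dd m$.
\end{proof}

The following distortion estimate is of the type used in \cite{Tsujii,Shen}. Put $M=1+\|f''\|_\infty$.

\begin{lemma}\label{distortion}
Fix $\omega$, $x$ and $n\ge1$ with $d_n\ne0$. Let $g_i\ge M/|f'(y_i)|$ for $0\le i<n$, and put
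\[
D=\frac1{d_n}\sum_{i<n}g_id_i,\qquad\tau=\frac1{8d_nD},\qquad W=[x-\tau,x+\tau]\subset\R .
\]
Let $T_i$ be a lift of $f^i_\omega$ and $T=T_n$. Then, for $z\in W$:
\begin{enumerate}
\item[(i)] $3/4\le T_i'(z)/T_i'(x)\le4/3$ for $0\le i\le n$;
\item[(ii)] $|T_i(z)-T_i(x)|\le1/(6g_i)$ for $0\le i<n$;
\item[(iii)] $|T''(z)|\le3D|T'(z)|^2$.
\end{enumerate}
Moreover, $T(W)$ contains the closed interval of radius $1/(16D)$ about $T(x)$.
\end{lemma}

\begin{proof}
Let $t_i=\frac43\tau g_id_i$, so that $\sum_{i<n}t_i=1/6$, and let $z_i=T_i(z)+\omega_i$. If (i) holds at an index $i<n$, then $|T_i(z)-T_i(x)|\le t_i/g_i$. This gives (ii), and also $|f'(z_i)/f'(y_i)-1|\le t_i$. A product of such ratios lies in $[5/6,e^{1/6}]$, so (i) and (ii) follow by induction. Next,
\[
\Big|\frac{T''(z)}{T'(z)}\Big|\le\sum_{i<n}\frac{M|T_i'(z)|}{|f'(z_i)|}\le\frac65\cdot\frac43\,d_nD\le3D|T'(z)| .
\]
The last claim follows from (i), because $\frac34d_n\tau>1/(16D)$.
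\end{proof}

\subsection{Construction of the tower}

Let $f$ be as in \eqref{family}, and fix a closed arc $G$ on which $\xi'\ne0$. Choose $\alpha_1$ so that, for $\alpha\ge\alpha_1$,
\begin{equation}\label{alpha1}
|f'|>100\ \text{ and }\ |f'|^2>100M\ \text{ on }G,\qquad|f(G)|>5 .
\end{equation}
Then $f$ has a fixed point $q\in G$. Put $p=q+1/2$ and $\Delta=\T\setminus\{p\}$.

We call an open arc $I$ an \emph{$n$-branch} for $\omega$, where $n\ge1$, if
\begin{itemize}
\item $f^n_\omega$ maps $I$ diffeomorphically onto $\Delta$;
\item $p\notin f^i_\omega(\overline I)$ for $0\le i<n$;
\item $|(f^n_\omega)'|>2$ and $|(f^n_\omega)''|<|(f^n_\omega)'|^2$ on $\overline I$.
\end{itemize}
The second condition plays the role of the nice intervals of \cite{Martens}. An $n$-branch is a component of the complement of $\bigcup_{i\le n}(f^i_\omega)^{-1}(p)$. Hence, if an $n$-branch meets an $n'$-branch with $n'\le n$, it is contained in it.

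Let $R_\omega(x)$ be the least $n$ such that $x$ lies in an $n$-branch, with $R_\omega(x)=\infty$ if there is none. Let $\mathcal P(\omega)$ be the family of maximal branches. It partitions $\{R_\omega<\infty\}$, and $R_\omega$ is constant on each of its elements. By the implicit function theorem, the set of $(\omega,x)$ such that $x$ lies in an $n$-branch is open. This set involves only $x,\omega_0,\dots,\omega_{n-1}$. Thus $R$ is measurable and is a stopping time.

\begin{proposition}\label{tails}
If $\alpha\ge\alpha_1$, the chain is irreducible and $\lambda>0$, then $\PP\otimes m(R>n)\le Ce^{-\gamma n}$ for some $C,\gamma>0$.
\end{proposition}

\begin{proof}
Fix $x\in\Delta$. Almost surely, $x_i\ne p$ and $f'(y_i)\ne0$ for all $i$. Define
\[
g_i=\frac M{|f'(y_i)|}+\frac1{\dist(x_i,p)},\qquad A_n=\frac1{d_n}\sum_{i<n}g_id_i,\qquad Z_n=A_n+\frac1{\dist(x_n,p)} .
\]
The variables $A_n$ and $Z_n$ are $\FF_n$-measurable, and
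\begin{equation}\label{recursion}
A_{n+1}=\frac{Z_n}{|f'(y_n)|}+\frac M{|f'(y_n)|^2},\qquad Z_{n+1}=\frac{Z_n}{|f'(y_n)|}+w(y_n),
\end{equation}
where $w=M/|f'|^2+1/\dist(f(\cdot),p)$. Take $s$ from Lemma \ref{moments}. The function $w^s$ is integrable, since $2s<1$ and $f-p$ has finitely many zeros, each of order at most two. So there is $C_0>0$ such that, for all $n$ and $L$,
\begin{equation}\label{drift}
\E[Z_{n+L}^s\mid\FF_n]\le C\vartheta^LZ_n^s+C_0 .
\end{equation}
The rest of the proof has three steps.

\step{1}{If $n\ge1$ and $A_n\le1/16$, then $R_\omega(x)\le n$.}

Apply Lemma \ref{distortion} with $D=A_n$. The set $T(W)$ contains $[T(x)-1,T(x)+1]$, and hence the closure of the lift of $\Delta$ that contains $T(x)$. Let $I\subset W$ be the preimage of this lift. By (ii), $f^i_\omega(\overline I)$ avoids $p$ for $i<n$. Since $d_n\ge g_0/A_n\ge32$, items (i) and (iii) give the two derivative bounds. So $I$ is an $n$-branch containing $x$.

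\step{2}{For each sufficiently large $L$ there is $c_2>0$ such that $\PP(A_{n+L}\le1/16\mid\FF_n)\ge c_2$ on the event $Z_n^s\le4C_0$.}

Take $V$ and $N$ as in Lemma \ref{doeblin}, with $V$ so small that $f(V)\subset B(q,1/4)$ and the derivative bounds in \eqref{alpha1} hold on $V$. Write $2c_1=\inf_yP^N(y,V)$. By \eqref{drift} and Markov's inequality, there is a constant $K_1$ such that $Z_{n+N}>K_1$ has conditional probability at most $c_1$. Thus, with conditional probability at least
\[
c_2:=c_1\big(m(V)/2\eps\big)^{L-N-1},
\]
we have $Z_{n+N}\le K_1$ and $y_i\in V$ for $n+N\le i<n+L$. For these $i$, \eqref{recursion} gives
\[
A_{i+1}\le(Z_i+1)/100,\qquad Z_{i+1}\le(Z_i+1)/100+4 .
\]
If $L$ is large in terms of $N$ and $K_1$, then $Z_{n+L-1}\le5$, and so $A_{n+L}\le6/100<1/16$.

\step{3}{We conclude the proof.}

This is the usual drift argument \cite[Chapter 15]{MT}. Fix $L$ as in Step 2, with $C\vartheta^L\le1/2$ in \eqref{drift}. Let $j_*$ be the least $j\ge1$ with $A_{jL}\le1/16$. Put $b=2C_0/c_2$ and
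\[
X_j=(b+Z_{jL}^s)1_{\{j_*>j\}} .
\]
On the event $\{j_*>j\}$, \eqref{drift} and Step 2 give
\[
\E[X_{j+1}\mid\FF_{jL}]\le
\begin{cases}
b+\frac34Z_{jL}^s&\text{if }Z_{jL}^s>4C_0,\\[2pt]
(1-c_2/2)\,b+\frac12Z_{jL}^s&\text{if }Z_{jL}^s\le4C_0 .
\end{cases}
\]
In both cases this is at most $\vartheta_1X_j$, for a constant $\vartheta_1<1$. By Step 1,
\[
\PP(R_\omega(x)>jL)\le\PP(j_*>j)\le\vartheta_1^j\big(1+b^{-1}\dist(x,p)^{-s}\big).
\]
Integrating over $x$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

The converse direction rests on the following lemma.

\begin{lemma}\label{converse}
Let $f$ be as in \eqref{family}. If there is a random Young tower on some arc, then $\sup_\pi\lambda(\pi)\ge0$. If there is one on the circle, then the chain is irreducible and $\sup_\pi\lambda(\pi)>0$.
\end{lemma}

\begin{proof}
Let $R^j$ be the $j$-th return time to the base $\Delta$. By (P1) and (P2), $f^{R^j}_\omega$ maps each $j$-cylinder $I$ onto $\Delta$ with distortion at most a constant $K_2\ge1$. So on $I$,
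\begin{equation}\label{cyl}
d_{R^j}\ge\frac{|\Delta|}{K_2|I|}\ge\frac1{K_2}.
\end{equation}
The first claim now follows from Lemma \ref{upper}.

Suppose $|\Delta|=1$, and let $S$ be trapping. The set $f(S)\subset S$ contains an arc and is mapped into itself by every $f_\omega$. By (P3) it contains a cylinder, hence it contains $\Delta$. So the chain is irreducible.

Each element of $\mathcal P(\omega)$ is an arc avoiding $\CC-\omega_0$, so its length is at most $1-b$ for a constant $b>0$. By bounded distortion, $j$-cylinders have length at most $(1-b/K_2)^j$. By \eqref{cyl}, $d_{R^j}$ grows exponentially in $j$. Also,
\[
\int_{\{R^j_\omega=n\}}R_{\theta^n\omega}(x_n)\dd x\le K_2\,m(R^j_\omega=n)\int R_{\theta^n\omega}\dd m ,
\]
and the last two factors are independent by (P5). Taking expectations and summing over $n$ shows that $R^{j+1}-R^j$ has bounded $\PP\otimes m$-integral. By Fatou's lemma, $\liminf_jR^j/j<\infty$ almost everywhere. Thus $\limsup_n\frac1n\log d_n>0$ almost everywhere, and Lemma \ref{upper} applies.
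\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (a). By Proposition \ref{tails}, $\mathcal P(\omega)$ is almost surely a partition mod $0$ of $\Delta$, and $R$ is integrable. So (P1) and (P5) hold. Exponential tails follow from \eqref{quench}.

Since $|(f^R_\omega)'|>2$, the $j$-cylinders have length at most $2^{-j}$, which gives (P3). The bound on the second derivative says that $\log|(f^R_\omega)'|$ is a $1$-Lipschitz function of the image point in $\Delta\cong(0,1)$. This gives (P2) with $\beta=1/2$.

By \eqref{alpha1}, $G$ contains two disjoint closed arcs $J_1,J_2$ whose interiors $f$ maps diffeomorphically onto $\Delta$. For every $\omega$, one of the arcs $J_i-\omega_0$ avoids $p$, and its interior is a $1$-branch. Hence $m(R_\omega=1)\ge1/\|f'\|_\infty$, which gives (P4). This proves (b).

Clearly (b) implies (c). By Lemmas \ref{converse} and \ref{doeblin}, (c) implies (a).
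\end{proof}

\section{Quenched decay of correlations}\label{sec:decay}

Let $f$ be any $\mathcal C^2$ map satisfying \eqref{H}. In Sections \ref{sec:LY} and \ref{sec:exact} we assume that the chain is mixing and $\lambda>0$, and we take $s,\vartheta$ from Lemma \ref{moments}. For $\psi\in L^1(m)$, put
\[
\Gamma\psi(x)=\int_\R\frac{|\psi(x+u)-\psi(x)|}{|u|^{1+s}}\dd u,\qquad|\psi|_s=\int\Gamma\psi\dd m,\qquad\|\psi\|_\BB=\|\psi\|_1+|\psi|_s .
\]
The space $\BB=\{\|\psi\|_\BB<\infty\}$ is $W^{s,1}(\T)$. Its closed unit ball is compact in $L^1$. It contains the functions of bounded variation, and is stable under taking positive parts and under multiplication by Lipschitz functions.

\subsection{A Lasota--Yorke inequality in expectation}\label{sec:LY}

\begin{proposition}\label{LY}
For all $n\ge1$ and $\psi\in\BB$,
\[
\E\|\LL^n_\omega\psi\|_\BB\le C\vartheta^n\|\psi\|_\BB+C\|\psi\|_1 .
\]
\end{proposition}

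\begin{proof}
Fix $\omega$ and $n$, and let $T$ be a lift of $f^n_\omega$. For $g_i=M/|f'(y_i)|$, the quantity $D$ of Lemma \ref{distortion} is $D(x)=S_n[M/|f'|^2](\omega,x)$. Let $\sigma_t$ be the local flow of the vector field $1/T'$ on $\{T'\ne0\}\subset\T$. It is injective and satisfies $f^n_\omega\circ\sigma_t=f^n_\omega+t$. By Lemma \ref{distortion}, $\sigma_t$ is defined on
\[
G_t=\{x:16|t|D(x)\le1\},
\]
and it moves each $x\in G_t$ within its interval $W$. There $\sigma_t'=T'/(T'\circ\sigma_t)$, and item (iii) of that lemma gives $|\log\sigma_t'|\le3|t|D$. Hence $|\sigma_t'-1|\le4|t|D$ on $G_t$.

Let $\psi_t$ be the push-forward of the density $1_{G_t}\psi$ by $\sigma_t$. Then $\LL^n_\omega\psi_t$ is the translate of $\LL^n_\omega(1_{G_t}\psi)$ by $t$. Put
\[
e_t:=\int_{\sigma_tG_t}|\psi_t-\psi|\dd m=\int_{G_t}|\psi-(\psi\circ\sigma_t)\sigma_t'|\dd m .
\]
The mass of $|\psi|$ outside $\sigma_tG_t$ is
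\[
\|\psi\|_1-\int_{G_t}|\psi\circ\sigma_t|\sigma_t'\dd m\le\int_{G_t^{\mathsf c}}|\psi|\dd m+e_t .
\]
Since $\LL^n_\omega$ contracts $L^1$, we obtain
\begin{align*}
\|(\LL^n_\omega\psi)(\cdot-t)-\LL^n_\omega\psi\|_1&\le\int_{G_t^{\mathsf c}}|\psi|+\|\psi_t-\psi\|_1\le2\int_{G_t^{\mathsf c}}|\psi|+2e_t\\
&\le2\int_{G_t^{\mathsf c}}|\psi|+8|t|\int_{G_t}D|\psi|+4\int_{G_t}|\psi\circ\sigma_t-\psi| .
\end{align*}
Integrate this against $|t|^{-1-s}\dd t$, doing the $t$-integral first for each fixed $x$. Each of the first two terms gives at most $C\int D^s|\psi|\dd m$. In the third, substitute $u=\sigma_t(x)-x$. By Lemma \ref{distortion}(i), $|t|\ge\frac34d_n|u|$ and $|\mathrm dt/\mathrm du|\le\frac43d_n$. Therefore
\[
|\LL^n_\omega\psi|_s\le C\int d_n^{-s}\,\Gamma\psi\dd m+C\int D^s|\psi|\dd m .
\]
Now take expectations under the integrals. Lemma \ref{moments} applies, and $(M/|f'|^2)^s$ is integrable because $2s\le s_0$.
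\end{proof}

\subsection{Exactness}\label{sec:exact}

For $\psi\in L^1$, define
\[
\Phi_\omega(\psi)=\lim_{n\to\infty}\|\LL^n_\omega\psi\|_1,\qquad\Phi(\psi)=\E\,\Phi_\omega(\psi).
\]
The limit exists by monotonicity. The functional $\Phi$ is a seminorm with $\Phi(\psi)\le\|\psi\|_1$. By independence of the noise,
\begin{equation}\label{martingale}
\Phi(\LL^n_\omega\psi)=\E[\Phi_\omega(\psi)\mid\FF_n].
\end{equation}

\begin{proposition}\label{exact}
If $\psi\in L^1$ has mean zero, then $\Phi(\psi)=0$.
\end{proposition}

\begin{proof}
Call a family of probability densities $u_1,\dots,u_N\in\BB$ \emph{separated} if $\Phi(u_i-u_j)=2$ for $i\ne j$. This means that almost surely, for each $n$, the sets $\{\LL^n_\omega u_i>0\}$ are pairwise disjoint mod $0$. By \eqref{martingale}, the images of a separated family under $\LL^n_\omega$ are almost surely separated.

Call a set $A$ of positive measure \emph{coherent} if $\Phi(\psi)=0$ for every $\psi\in L^1$ of mean zero that vanishes off $A$. We must show that $\T$ is coherent, and we do so in three steps.

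\step{1}{The size of a separated family is bounded.}

Let $u$ be a probability density with $m(u>0)=b\le1/2$. At least half of each arc $[x-b,x+b]$ lies in $\{u=0\}$. So $\Gamma u\ge b^{-s}u$, and $|u|_s\ge b^{-s}$. In a separated family of size $N\ge4$, at least $N/2$ of the sets $\{\LL^n_\omega u_i>0\}$ have measure at most $2/N$. Hence $\sum_i|\LL^n_\omega u_i|_s\ge(N/2)^{1+s}$ almost surely. Taking expectations and letting $n\to\infty$ in Proposition \ref{LY} gives $(N/2)^{1+s}\le CN$.

\step{2}{If $u_1,\dots,u_N$ is a separated family of maximal size, then $\{u_1>0\}$ is coherent.}

By density, it suffices to treat $\psi=\phi u_1$ of mean zero, with $\phi$ Lipschitz. Suppose $\Phi(\psi)>0$. By \eqref{martingale} and martingale convergence, $\Phi(\LL^n_\omega\psi)\to\Phi_\omega(\psi)$ almost surely. By Proposition \ref{LY} and Fatou's lemma, almost surely
\[
\liminf_n\Big(\|\LL^n_\omega\psi\|_\BB+\sum_i\|\LL^n_\omega u_i\|_\BB\Big)<\infty .
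\]
Choose $\omega$ with these two properties, such that $\Phi_\omega(\psi)>0$ and the family $(\LL^n_\omega u_i)_i$ is separated for all $n$. Along a subsequence, $\LL^n_\omega\psi\to\psi_\infty$ and $\LL^n_\omega u_i\to v_i$ in $L^1$, with all limits in $\BB$. The family $(v_i)$ is separated, and
\[
\int\psi_\infty\dd m=0,\qquad|\psi_\infty|\le\|\phi\|_\infty v_1,\qquad\Phi(\psi_\infty)=\Phi_\omega(\psi)=\|\psi_\infty\|_1>0 .
\]
So the normalised positive and negative parts of $\psi_\infty$, together with $v_2,\dots,v_N$, form a separated family of size $N+1$. This contradicts maximality.

\step{3}{The circle is coherent.}

If two coherent sets overlap in positive measure, their union is coherent: add and subtract a multiple of the indicator of the overlap. Increasing unions of coherent sets are coherent too. Hence each coherent set lies in a maximal one, and two maximal coherent sets are equal or disjoint, mod $0$.

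Fix $n$ and let $u=u_1$. For each $\psi\in L^1$, the function $\LL^n_\omega\psi\in L^1$ depends continuously on $(\omega_0,\dots,\omega_{n-1})$, because translation is continuous in $L^1$. So, by \eqref{martingale}, $\Phi(\psi)=0$ implies $\Phi(\LL^n_\omega\psi)=0$ for \emph{every} $\omega$. Let $\chi$ have mean zero and vanish off $\{\LL^n_\omega u>0\}$. Then $\chi=\LL^n_\omega\psi$, where
\[
\psi=u\cdot(\chi/\LL^n_\omega u)\circ f^n_\omega
\]
has mean zero and vanishes off $\{u>0\}$. Thus $\{\LL^n_\omega u>0\}$ is coherent for every $\omega$.

By continuity, these sets overlap for nearby values of $(\omega_0,\dots,\omega_{n-1})$. The cube $[-\eps,\eps]^n$ is connected, so they all lie in a single maximal coherent set $B_n$. In other words, $x_n\in B_n$ almost surely when $x$ is drawn with density $u$. Since the chain is mixing, it follows that
\[
\sup_x\PP(x_n\notin B_n)\longrightarrow0 .
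\]
Every $\chi$ of mean zero satisfies $\Phi(\chi)\le2\int_{B_n^{\mathsf c}}|\chi|\dd m$, by coherence of $B_n$. Therefore, for $\psi$ of mean zero,
\[
\Phi(\psi)=\E\,\Phi(\LL^n_\omega\psi)\le2\,\E\int_{B_n^{\mathsf c}}\LL^n_\omega|\psi|\dd m\le2\|\psi\|_1\sup_x\PP(x_n\notin B_n)\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{C}]
Steps 1 and 2 prove sufficiency, under the assumption that the chain is mixing and $\lambda>0$. Step 3 proves necessity.

\step{1}{There is $\gamma>0$ such that $\E\|\LL^n_\omega\psi\|_\BB\le Ce^{-\gamma n}\|\psi\|_\BB$ for all $\psi\in\BB$ of mean zero.}

The functions $\psi\mapsto\E\|\LL^j_\omega\psi\|_1$ are $1$-Lipschitz on $L^1$. By Proposition \ref{exact} and compactness, they tend to $0$ uniformly on the mean-zero part of the unit ball of $\BB$. Applying Proposition \ref{LY} twice, with independence, gives
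\[
\E\|\LL^{2j}_\omega\psi\|_\BB\le C\vartheta^j\|\psi\|_\BB+C\,\E\|\LL^j_\omega\psi\|_1\le\tfrac12\|\psi\|_\BB
\]
for a fixed large $j$ and all $\psi\in\BB$ of mean zero. Iterating by independence, and using Proposition \ref{LY} for the remaining steps, proves the claim.

\step{2}{The system has quenched exponential decay of correlations.}

For every $\omega$ we have $\LL^1_\omega1=\LL1$, and this function lies in $\BB$ by Proposition \ref{LY}. The densities $\rho^n_\omega=\LL^n_{\theta^{-n}\omega}1$ thus satisfy $\rho^{n+1}_\omega-\rho^n_\omega=\LL^n_{\theta^{-n}\omega}(\LL1-1)$. By Step 1 they converge almost surely in $L^1$ to densities $\rho_\omega$, with
\[
\LL^1_\omega\rho_\omega=\rho_{\theta\omega}\qquad\text{and}\qquad\E\|\rho^n_\omega-\rho_\omega\|_1\le Ce^{-\gamma n}.
\]
Set $\mu_\omega=\rho_\omega m$.

Let $\phi_t(x)=\frac12-\{x-t\}$, where $\{\cdot\}$ is the fractional part. These functions have mean zero and the same finite norm in $\BB$. Every Lipschitz $\psi$ satisfies $\psi=\int\psi\dd m+\int_0^1\psi'(t)\phi_t\dd t$. Therefore
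\[
\Big\|\LL^n_\omega\psi-\rho_{\theta^n\omega}\int\psi\dd m\Big\|_1\le X_n(\omega)\|\psi\|_{\rm Lip},
\]
where
\[
X_n(\omega)=\|\LL^n_\omega1-\rho_{\theta^n\omega}\|_1+\int_0^1\|\LL^n_\omega\phi_t\|_1\dd t .
\]
We have $X_n\le3$ and $\E X_n\le Ce^{-\gamma n}$. Applying \eqref{quench} to $X_n+X_n\circ\theta^{-n}$ gives both inequalities of Definition \ref{def:decay}.

\step{3}{Quenched exponential decay of correlations implies that the chain is mixing and $\lambda>0$.}

Write $\mu_\omega=\rho_\omega m$. By density of the Lipschitz functions, almost surely
\begin{equation}\label{loss}
\|\LL^n_\omega\psi\|_1\to0\quad\text{for every }\psi\in L^1\text{ of mean zero}.
\end{equation}
The density of $x_{n+1}$ is $\E\,\LL^n_\omega u_x$, where the functions $u_x=\LL(\eta(\cdot-x))$ form a compact subset of $L^1$. So \eqref{loss} shows that the chain is mixing.

The second inequality of Definition \ref{def:decay}, with $\psi=1$, shows that $\rho_\omega$ depends only on the negative coordinates of $\omega$. Hence the law of $x+\omega_0$ under $\mu$ is the stationary measure, and $\lambda=\int\log|f'_\omega(x)|\dd\mu$.

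We now use the argument behind Rokhlin's entropy formula. Let $v(\omega,x)=\log\rho_\omega(x)$. Since $\LL^1_\omega\rho_\omega=\rho_{\theta\omega}$, we have, $\mu$-almost everywhere,
\[
\mathcal J:=\log\frac{\rho_{\theta\omega}(f_\omega x)\,|f'_\omega(x)|}{\rho_\omega(x)}=\log|f'_\omega|+v\circ\Theta-v\ge0 .
\]
Let $v_N=\max\{-N,\min\{v,N\}\}$. The functions $v_N\circ\Theta-v_N$ have integral zero and are bounded below by $-\log^+\|f'\|_\infty$. Fatou's lemma gives $\int\mathcal J\dd\mu\le\lambda$.

If $\lambda\le0$, then $\mathcal J=0$ almost everywhere. In that case each non-zero term of the sum defining $\LL^1_\omega\rho_\omega(z)$ equals the whole sum, so almost every $z$ has at most one preimage in $\{\rho_\omega>0\}$. Then $\LL^1_\omega$ maps $L^1(\{\rho_\omega>0\})$ isometrically into $L^1(\{\rho_{\theta\omega}>0\})$. This contradicts \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
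For large $\alpha$, Proposition \ref{density} gives irreducibility and the bounds on the density and the exponent. In particular, the exponent is positive. By Lemma \ref{doeblin} the chain is mixing, so Theorems \ref{B} and \ref{C} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The two main theorems of \cite{BY} state the following, for $\beta'\in(0,1)$ and $\alpha$ large in terms of $\xi$, $\beta'$ and $r$. If the assumption on the critical orbits holds and $\eps\ge\alpha^{-(2N+1)(1-\beta')+t}$ with $t>0$, then $(x_n)$ has a unique stationary measure, its support is $\T$, and the Lyapunov exponent is at least $\min\{t/(N+1),1/10\}\log\alpha$. Take $\beta'=\beta/2$ and $t=(2N+1)\beta/2$. The stationary measures of $(x_n)$ and $(y_n)$ correspond under $\nu\mapsto\eta*\nu$ and $\pi\mapsto f_*\pi$. So the chain is irreducible and $\lambda>0$. Lemma \ref{doeblin} and Theorems \ref{B} and \ref{C} conclude the proof.
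\end{proof}

\appendix

\section{Proof of Theorem \ref{A}(ii)}\label{app}

We use the following inequality, which holds because the logarithm is increasing. For $0\le u\le2$,
\begin{equation}\label{log}
\frac12\int_{u-2}^u\log|t|\dd t\le\frac12\int_0^2\log t\dd t=\log2-1 .
\end{equation}

\step{1}{If $\kappa\alpha\eps\le1-\delta$ and $\alpha$ is large, then for some $a$ there is a trapping arc carrying a stationary measure with exponent at most $\log2-1$.}

Choose $c\in\CC$ with $|\xi''(c)|=\kappa$. After conjugating by $x\mapsto-x$ if necessary, we may assume $\xi''(c)>0$. For large $\alpha$ we have $0<\xi''\le\kappa/(1-\delta)$ on $S=[c-2\eps,c+2\eps]$, and so $0<f''\le1/\eps$ there. Choose $a$ such that $f(c)=c-\eps$. For $y\in S$ we then have $f(y)=c-\eps+u\eps$ with $0\le u\le2$. Hence
\[
f(y)+[-\eps,\eps]=c+\eps[u-2,u]\subset S .
\]
So $S$ is trapping. Since $|f'(c+\eps t)|\le|t|$ on $S$, \eqref{log} gives $P\log|f'|\le\log2-1$ on $S$. Any stationary measure $\pi$ on $S$ therefore has $\lambda(\pi)=\int P\log|f'|\dd\pi\le\log2-1$.

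By Theorems \ref{B} and \ref{C}, for this $a$ there is no tower on the circle and no quenched exponential decay of correlations.

\step{2}{There is $\delta_0>0$ such that, if $\alpha$ is large, $|\kappa\alpha\eps-1|\le\delta_0$ and the chain is not irreducible, then every stationary measure has exponent at most $-1/4$.}

Consider a sequence of non-irreducible systems with $\alpha\to\infty$ and $\kappa\alpha\eps\to1$, each with an ergodic stationary measure $\pi$. Since $\log2-1<-1/4$, it suffices to show that $\lambda(\pi)\le\log2-1+o(1)$.

The support $S$ of $\pi$ is not $\T$. Otherwise a proper trapping set would have positive $\pi$-measure, and then full measure by ergodicity, which is absurd. Since $S=f(S)+[-\eps,\eps]$, it has finitely many components. For each component $J$, the arc $f(J)+[-\eps,\eps]$ lies in a component $J'$, and $J\mapsto J'$ is a permutation. Lemma \ref{growth}, with $\kappa_1$ arbitrarily close to $\kappa$, gives
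\[
|J'|\ge|f(J)|+2\eps\ge(1-o(1))\frac{|J|^2}{8\eps}+2\eps .
\]
Apply this once with $J$ the longest component and once with $J'$ the shortest. Both extreme lengths, written as $t\eps$, satisfy $(1-o(1))t^2-8t+16\le0$. Hence every component has
\[
|J|=(4+o(1))\eps\qquad\text{and}\qquad|f(J)|\le(2+o(1))\eps .
\]

By the mean value theorem, $|f'|\le1$ somewhere in $J$. So $J$ lies within $O(\eps)$ of a critical point $c$. Let $b=\alpha\eps|\xi''(c)|$, which is bounded and at least $1-o(1)$. In the coordinate $y=c+\eps t$ we have $|f'(y)|=(b+o(1))|t|$ on $J$. Let $t_*\ge2-o(1)$ be the maximum of $|t|$ on $J$. Integrating $|f'|$ over the half of $J$ farthest from $c$ gives
\[
b(2t_*-2)\le|f(J)|/\eps+o(1)\le2+o(1).
\]
Therefore $b=1+o(1)$ and $t_*=2+o(1)$. By \eqref{log}, the mean of $\log|f'|$ over any subarc of $J$ of length $2\eps$ is at most $\log2-1+o(1)$. Thus $P\log|f'|\le\log2-1+o(1)$ on $S$, which proves Step 2.

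\medskip
By Step 2 and Lemma \ref{converse}, the systems of Step 1 with $\kappa\alpha\eps\ge1-\delta_0$ admit no random Young tower on any arc. This completes the proof of Theorem \ref{A}. \qed

\begin{remark}\label{window}
Suppose that $\xi$ is exactly quadratic near a critical point with $|\xi''|=\kappa$. Then Step 1 also works at $\kappa\alpha\eps=1$, and Step 2 gives $\sup_\pi\lambda(\pi)\le-1/4$ there. This supremum is upper semicontinuous in $\eps$, because weak limits of stationary measures are stationary and $\log|f'|$ is upper semicontinuous. So it remains negative for slightly larger $\eps$. Hence $\alpha_0$ must in general depend on $\delta$ in Theorem \ref{A}(i).
\end{remark}

\end{document}
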